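\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the Gaussian particle distribution for branching Brownian motion with an inhomogeneous branching rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roberts and Schweinsberg modeled a population under selection by a branching Brownian motion whose net growth rate is linear in space, and proved that the empirical distribution of the particles becomes Gaussian. We give a short, self-contained proof of their theorem. It needs only very rough bounds on the size of the population, and these come from one explicit supersolution and one explicit subsolution of a Fisher--KPP equation. The proof also covers a longer range of times and a larger class of initial configurations.
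\end{abstract}

\section{Introduction}

When a large asexual population receives many mutations of small effect, its fitness distribution is expected to advance as a wave of roughly Gaussian shape. This picture was developed by nonrigorous methods, for example by Tsimring, Levine, and Kessler \cite{tlk} and by Neher and Hallatschek \cite{nh}. Roberts and Schweinsberg \cite{rs} proved it for a branching Brownian motion in which position represents fitness.

Their proof first determines the configuration of the fittest particles precisely, and then follows the descendants of these particles into the bulk. It uses a spectral expansion of a killed transition density, estimates on the particles that reach a barrier, and a long series of sharp second moment bounds. The purpose of this paper is to show that the Gaussian limit can be proved without any of these.

\subsection{The Model}

For each $n$, we start from a finite and possibly random set of particles in $\R$. The particles perform independent Brownian motions with drift $-\rho_n$. A particle at $x$ divides into two at rate $b_n(x)$ and dies at rate $d_n(x)$, with
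\[
b_n(x)-d_n(x)=\beta_n x .
\]
Here $\rho_n$ and $\beta_n$ are positive. As in \cite{rs}, the rates are understood to be measurable and to define a process with finitely many births and deaths in bounded time. We assume throughout that
\begin{equation}\label{A1}
\rho_n^3/\beta_n\to\infty,\qquad \rho_n\to0,
\end{equation}
and that for some $\Delta\in(0,1)$ and all $n$,
\begin{equation}\label{A2}
d_n(x)\ge\Delta\ \text{ for } x\in\R,\qquad b_n(x)\le1/\Delta\ \text{ for } x\le1/\beta_n .
\end{equation}

\subsection{Main Result}

For positive sequences, $a_n\lesssim a_n'$ means that $a_n/a_n'$ is bounded, and $a_n\ll a_n'$ means that it tends to zero. Convergence in probability is written $\to_p$. Let $Ai$ be the Airy function, and let $-\gamma\approx-2.338$ be its largest zero. Put
\[
\phi(y)=Ai(y-\gamma)\1_{\{y>0\}},\qquad L_n=\frac{\rho_n^2}{2\beta_n}+(2\beta_n)^{-1/3}\gamma .
\]
Write $X_{i,n}(t)$, $1\le i\le N_n(t)$, for the positions of the particles at time $t$, and set
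\[
Y_n(t)=\sum_i e^{\rho_nX_{i,n}(t)},\qquad
Z_n(t)=\sum_i e^{\rho_nX_{i,n}(t)}\phi\big((2\beta_n)^{1/3}(L_n-X_{i,n}(t))\big).
\]
There are two hypotheses on the initial configuration. The first is
\begin{equation}\label{Yasm}
\rho_n^2e^{-\rho_nL_n}Y_n(0)\to_p0 .
\end{equation}
The second is that every $\eps>0$ admits a $\delta>0$ for which
\begin{equation}\label{Zasm}
\P\Big(Z_n(0)\ge\delta\,\frac{\beta_n^{1/3}}{\rho_n^3}e^{\rho_nL_n}\Big)>1-\eps\qquad\text{for all large }n.
\end{equation}
The scaled empirical distribution is
\[
\zeta_n(t)=\frac1{N_n(t)}\sum_{i=1}^{N_n(t)}\delta_{X_{i,n}(t)\sqrt{\beta_n/\rho_n}},
\]
with $\zeta_n(t)=\delta_0$ if the population is extinct. We regard it as a random element of the space of probability measures on $\R$ with the weak topology.

\begin{Theo}\label{main}
Assume \eqref{A1}--\eqref{Zasm}, and let the times $t_n$ satisfy
\begin{equation}\label{tasm}
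\beta_n^{-2/3}\lesssim t_n-\frac{\rho_n}{\beta_n}\ll\frac{\rho_n}{\beta_n}\log\frac{\rho_n^3}{\beta_n}.
\end{equation}
Then $\zeta_n(t_n)$ converges in distribution to the standard normal law $\mu$.
\end{Theo}

Theorem 1.1 of \cite{rs} has the same conclusion. It assumes in addition an upper bound on $Z_n(0)$ matching \eqref{Zasm}, and it requires
\[
\rho_n^{2/3}\beta_n^{-8/9}\ll t_n-\rho_n/\beta_n\lesssim\rho_n/\beta_n .
\]
Since $\rho_n^{2/3}\beta_n^{-8/9}=\beta_n^{-2/3}(\rho_n^3/\beta_n)^{2/9}$, this range lies inside \eqref{tasm}. Thus Theorem \ref{main} contains their theorem.

\subsection{A heuristic explanation}

The following remarks motivate the proof and are not used in it. Go back from time $t_n$ by slightly less than $\rho_n/\beta_n$, and consider an ancestor at $x$. The mean density of its descendants at time $t_n$ is exactly Gaussian, with variance about $\rho_n/\beta_n$. This Gaussian is correctly centered as long as $|L_n-x|\ll\sqrt{\rho_n/\beta_n}$.

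The natural scale for $L_n-x$ is $\beta_n^{-1/3}$, which is smaller by a factor $(\rho_n^3/\beta_n)^{1/6}$. Ancestors that are too far from $L_n$ are therefore so unlikely that they can be excluded even if the population size is known only up to a factor $\exp((\rho_n^3/\beta_n)^{\eps})$. There is room on the other side as well. We go back to a time at which the lineages have already left the immediate vicinity of $L_n$. Each ancestor then carries an exponentially small share of the population, and the crudest variance bound gives a law of large numbers.

\subsection{Connections to previous work}

The closest work is \cite{rs}, whose methods follow those developed in \cite{bbs} for branching Brownian motion with absorption. Liu and Schweinsberg \cite{ls} built on \cite{rs} to count the particles in general intervals. We take three ideas from \cite{rs}: the weights defining $Y_n$ and $Z_n$, conditioning on the population about $\rho_n/\beta_n$ time units in the past, and letting a barrier move exponentially on that time scale. We use none of the results of \cite{rs} or \cite{ls}. Those papers also give the Airy profile near $L_n$ (Theorem 1.2 of \cite{rs}) and sharp asymptotics for particle numbers. Our proof bypasses these finer statements and does not recover them.

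The link between products over particles and the Fisher--KPP equation is classical; see McKean \cite{mckean} and Neveu \cite{neveu}. For the present model, Laplace transforms of family sizes were studied nonrigorously in \cite{nh}. Building sub- and supersolutions from a linear problem with a moving Dirichlet boundary is the method of Hamel, Nolen, Roquejoffre, and Ryzhik \cite{hnrr}. The Airy eigenfunction enters such arguments for time-inhomogeneous branching Brownian motion in \cite{mz,nrr}. What is new here is the reduction of Theorem \ref{main} to rough bounds, together with the two explicit functions that supply them.

\section{Outline of the Proof}

From now on we omit the subscript $n$. All limits are as $n\to\infty$, all inequalities are asserted for large $n$, and ``with high probability'' means with probability tending to one. The letters $c$ and $C$ denote positive constants that depend at most on $\Delta$ and may change from line to line.

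We use the following standard properties of the Airy function; see Sections 9.2, 9.7 and 9.9 of \cite{dlmf}. On $[0,\infty)$, the function $\phi$ satisfies $\phi''(z)=(z-\gamma)\phi(z)$ and $\phi(0)=0$, and $0<\phi(z)<1$ for $z>0$. Its derivative is positive on $[0,1]$ and negative on $[2,\infty)$. The functions $\phi'$, $\phi''$ and $e^{2z}\phi(z)$ are bounded on $[0,\infty)$, and $|\phi'(z)|\le Cz\phi(z)$ for $z\ge3/4$. In particular, $\phi$ is Lipschitz on $\R$, and $\phi(z)\ge cz$ on $[0,3]$. Note also that $2<\gamma<3$.

\subsection{A change of units}

Define a large parameter $r$ and new space and time variables by
\[
r=\frac{\rho}{(2\beta)^{1/3}}\to\infty,\qquad y=(2\beta)^{1/3}(L-x),\qquad s=\tfrac12(2\beta)^{2/3}t .
\]
We work in these units for the rest of the paper. Let $\NN(s)$ be the set of particles alive at time $s$, let $y_i(\cdot)$ be the ancestral path of particle $i$, and let $(\F_s)$ be the natural filtration. We write $\E_y$ for expectation when the process starts from one particle at $y$.

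Particles now move with generator $\partial_y^2+2r\partial_y$, and the birth rate minus the death rate is $r^2+\gamma-y$. The birth rate is $\rho^{-2}q(y)$, where $q(y)=2r^2b(x)$. We have $b(x)\ge\Delta$ for $x\ge0$, and $\beta L\to0$. Hence \eqref{A2} gives
\begin{equation}\label{q}
q(y)\ge2\Delta r^2\ \text{ for } y\le r^2,\qquad q(y)\le2r^2/\Delta\ \text{ for } y\ge0 .
\end{equation}
The generator of the first moment semigroup is $\G=\partial_y^2+2r\partial_y+r^2+\gamma-y$. It satisfies
\begin{equation}\label{conj}
\G(e^{-ry}v)=e^{-ry}\A v,\qquad\text{where}\quad \A v(y)=v''(y)+(\gamma-y)v(y).
\end{equation}
Observe that $\A\phi=0$ on $(0,\infty)$. We describe the population by the measure
\[
\nu_s=\rho^2\sum_{i\in\NN(s)}e^{-ry_i(s)}\delta_{y_i(s)},
\]
and write $\nu_s(f)=\int f\,d\nu_s$. The hypotheses \eqref{Yasm} and \eqref{Zasm} become
\begin{equation}\label{init}
\nu_0(1)\to_p0,\qquad \lim_{\delta\downarrow0}\limsup_{n\to\infty}\P\big(r\nu_0(\phi)<\delta\big)=0 .
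\end{equation}
The time $\rho/\beta$ becomes $r$, and $t_n$ becomes a time $T$. By \eqref{tasm}, there is a constant $\eta\in(0,1]$ with
\[
r+\eta\le T\ll r\log r .
\]
Finally, $\zeta_n(t_n)$ is the empirical distribution of the numbers
\[
\hat X_i=\frac{r^2+\gamma-y_i(T)}{\sqrt{2r}},\qquad i\in\NN(T).
\]

\subsection{The three steps}

The first two steps bound the size of the population from above and below. They are proved in Sections \ref{upsec} and \ref{lowsec}. In both, $S$ is a deterministic time depending on $n$.

\begin{Prop}\label{upper}
Let $\eps>0$ and $S\ll r\log r$. With high probability, $\nu_s(1)\le e^{r^\eps}$ for all $s\le S$.
\end{Prop}

\begin{Prop}\label{lower}
Let $\eps>0$ and $\log r\le S\ll r\log r$. With high probability, $\nu_S([3,\infty))\ge e^{-r^\eps}$.
\end{Prop}

The third step is a law of large numbers, proved in Section \ref{llnsec}. To state it, put
\[
h_\lambda(y)=e^{\lambda(y-\gamma)-\lambda^3/3},\qquad \kappa=\rho^2e^{-\gamma r-r^3/3},\qquad \sigma=r^{1/10},\qquad I=[2,\sigma^4].
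\]

\begin{Prop}\label{lln}
Let $S=T-r+\sigma$ and $M=\nu_S(h_\sigma)$. Suppose that $M\ge e^{-\sigma^3}$ with high probability, and that $\nu_S(h_\sigma\1_{I^c})/M\to_p0$. Then for every Lipschitz function $g:\R\to[0,1]$,
\[
\frac\kappa M\sum_{i\in\NN(T)}g(\hat X_i)\to_p\mu(g).
\]
\end{Prop}

We now deduce the theorem from these propositions and the identity
\begin{equation}\label{mart}
\E[\nu_{s+\lambda}(h_\lambda)\,|\,\F_s]=\nu_s(1),\qquad s,\lambda\ge0,
\end{equation}
which is a special case of Lemma \ref{first} below.

\begin{proof}[Proof of Theorem \ref{main}]
Let $S=T-r+\sigma$ and $S'=S-\sigma-\eta\ge0$. Propositions \ref{upper} and \ref{lower} with $\eps=1/20$ show that, with high probability,
\[
\nu_S(1)\le e^{\sqrt\sigma},\qquad \nu_{S'}(1)\le e^{\sqrt\sigma},\qquad \nu_S([3,\infty))\ge e^{-\sqrt\sigma}.
\]
By \eqref{mart} and Markov's inequality conditional on $\F_{S'}$, we also have $\nu_S(h_{\sigma+\eta})\le e^\sigma$ with high probability. Suppose that these four bounds hold. Since $\gamma<3$,
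\[
M\ge h_\sigma(3)\,\nu_S([3,\infty))\ge e^{-\sigma^3/3-\sqrt\sigma}\ge e^{-\sigma^3}.
\]
Since $\gamma>2$,
\[
\frac{\nu_S(h_\sigma\1_{(-\infty,2)})}M\le\frac{h_\sigma(2)\,\nu_S(1)}M\le e^{-(\gamma-2)\sigma+2\sqrt\sigma}\to0 .
\]
For $y>\sigma^4$ we have $h_\sigma(y)\le e^{-\eta\sigma^4/2}h_{\sigma+\eta}(y)$, and so
\[
\frac{\nu_S(h_\sigma\1_{(\sigma^4,\infty)})}M\le e^{-\eta\sigma^4/2+\sigma+\sigma^3}\to0 .
\]
Proposition \ref{lln} therefore applies. Dividing its conclusion for $g$ by its conclusion for the constant function $1$ gives $\int g\,d\zeta_n(t_n)\to_p\mu(g)$. Countably many Lipschitz functions with values in $[0,1]$ determine weak convergence, so the theorem follows.
\end{proof}

\subsection{Moment estimates}

We quote the standard many-to-one and many-to-two formulas; see Sections 4.1 and 4.2 of \cite{hr}. Let $W$ be a standard Brownian motion and $U_u=y+2ru+\sqrt2W_u$. For a nonnegative measurable function $F$ of the path on $[0,s]$,
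\begin{equation}\label{mto}
\E_y\Big[\sum_{i\in\NN(s)}F(y_i(\cdot))\Big]=\E\Big[e^{\int_0^s(r^2+\gamma-U_u)\,du}F(U)\Big].
\end{equation}
Next, kill particles when they reach $1$. For this killed process, let $N^*(s)$ be the number of particles, $P_s^*$ the first moment semigroup, and $m_s=P_s^*1$. Then for $y>1$,
\begin{equation}\label{mtt}
\E_y[N^*(s)^2]=m_s(y)+2\int_0^sP_u^*\big[\rho^{-2}q\,m_{s-u}^2\big](y)\,du .
\end{equation}

\begin{Lemma}\label{first}
Let $\lambda,s\ge0$ and $\xi_u=y+2\lambda u+u^2+\sqrt2W_u$. For $F$ as in \eqref{mto},
\[
\E_y\Big[\sum_{i\in\NN(s)}e^{-ry_i(s)}h_{\lambda+s}(y_i(s))F(y_i(\cdot))\Big]=e^{-ry}h_\lambda(y)\,\E[F(\xi)].
\]
\end{Lemma}

\begin{proof}
Let $H(u,y)=e^{-ry}h_{\lambda+u}(y)$. Then $\partial_yH=(\lambda+u-r)H$, and $\partial_uH+\G H=0$ by \eqref{conj}. By It\^o's formula, the process
\[
D_s=e^{\int_0^s(r^2+\gamma-U_u)\,du}H(s,U_s)/H(0,y)
\]
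solves $dD_u=\sqrt2(\lambda+u-r)D_u\,dW_u$ with $D_0=1$. By Girsanov's theorem, weighting by $D_s$ changes the drift of $U$ from $2r$ to $2(\lambda+u)$. Now apply \eqref{mto}.
\end{proof}

Taking $F=1$ and starting from $h_0=1$ gives \eqref{mart}. Also, $\rho^2e^{-ry}h_r(y)$ is the constant $\kappa$. So for $0\le\lambda\le r$,
\begin{equation}\label{count}
\kappa\,\E_y\Big[\sum_{i\in\NN(r-\lambda)}F(y_i(\cdot))\Big]=\rho^2e^{-ry}h_\lambda(y)\,\E[F(\xi)].
\end{equation}

\begin{Lemma}\label{second}
For $y>1$ and $0\le s\le r$, we have $\E_y[(\kappa N^*(s))^2]\le Cr^3e^{-r}\,\E_y[\kappa N^*(s)]$.
\end{Lemma}

\begin{proof}
For $y>1$ and $0\le\lambda\le r$, equation \eqref{count} gives
\[
\kappa m_{r-\lambda}(y)\le\rho^2e^{-(r-\lambda)y-\lambda\gamma}\le\rho^2e^{-r}.
\]
Use this on one factor $m_{s-u}$ in \eqref{mtt}, and bound $q$ by \eqref{q}. Since $P_u^*m_{s-u}=m_s$, we get
\[
\E_y[(\kappa N^*(s))^2]\le\big(\kappa+4r^3e^{-r}/\Delta\big)\,\kappa m_s(y).
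\]
It remains to note that $\kappa\le e^{-r}$.
\end{proof}

\subsection{A comparison lemma}

For a function $v(s,y)$, write $v_s=v(s,\cdot)$ and
\[
\RR v=\partial_sv+\A v-q(y)e^{-ry}v^2 .
\]

\begin{Lemma}\label{comp}
Let $v:[0,S]\times\R\to[0,\infty)$, and put $w=\rho^2e^{-ry}v$.
\begin{enumerate}
\item[(i)] If $v$ is $C^{1,2}$ and $\RR v\le0$, then
\[
\P\big(\nu_s(v_s)\ge1\text{ for some }s\le S\,\big|\,\F_0\big)\le2\nu_0(v_0).
\]
\item[(ii)] Let $a:[0,S]\to\R$ be smooth. Suppose that $v=0$ on $\{y\le a(s)\}$, that $v$ is $C^{1,2}$ with $\RR v\ge0$ on $\{y\ge a(s)\}$, and that $w\le1$. Then
\[
\P\big(\nu_S(v_S)\le1/2\,\big|\,\F_0\big)\le2e^{-\nu_0(v_0)}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $w_i=w(s,y_i(s))$ and $\Pi_s=\prod_i(1-w_i)$, so that $\sum_iw_i=\nu_s(v_s)$. A birth replaces a factor $1-w_i$ by its square, and a death replaces it by $1$. By It\^o's formula, $\Pi$ is therefore a local martingale plus the time integral of
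\begin{equation}\label{drift}
\sum_i\big(\rho^{-2}qw^2-\partial_sw-\G w\big)(s,y_i)\prod_{j\ne i}(1-w_j)
=-\sum_i\rho^2e^{-ry_i}\,\RR v(s,y_i)\prod_{j\ne i}(1-w_j).
\end{equation}
We will use that $1-\sum w_i\le\Pi_s\le\exp(-\sum w_i)$ whenever all the $w_i$ lie in $[0,1]$.

For (i), we may assume that $\nu_0(v_0)<1$. Let $\tau$ be the first time at which $\nu_s(v_s)\ge1$. Paths are continuous and children are born at the position of their parent, so all the $w_i$ lie in $[0,1]$ up to and including time $\tau$. By \eqref{drift}, $\Pi_{s\wedge\tau}$ is a bounded submartingale. On $\{\tau\le S\}$ we have $\Pi_\tau\le e^{-1}$. Hence
\[
(1-e^{-1})\,\P(\tau\le S\,|\,\F_0)\le\E[1-\Pi_{S\wedge\tau}\,|\,\F_0]\le1-\Pi_0\le\nu_0(v_0).
\]

For (ii), remove each particle as soon as it lies in $\{y\le a(s)\}$, and take the product $\Pi$ over the remaining particles. A particle has $w_i=0$ when it is removed, so removals cause no jumps. By \eqref{drift}, $\Pi$ is a bounded supermartingale, and so $\E[\Pi_S\,|\,\F_0]\le\Pi_0\le e^{-\nu_0(v_0)}$. On $\{\nu_S(v_S)\le1/2\}$ we have $\Pi_S\ge1/2$, and Markov's inequality completes the proof.
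\end{proof}

\section{Proof of Proposition \ref{upper}}\label{upsec}

We lift $\phi$ by a small constant, smooth its corner at the origin, and move the resulting profile slowly to the left. Fix a smooth function $\omega:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
\[
\ell=\frac{\log r}r,\qquad \psi(z)=r^{-2}+\phi(z)\,\omega(z/\ell).
\]
Then $\psi$ is $C^2$. Since $\phi\le C\ell$ on $[0,\ell]$, we have
\[
r^{-2}\le\psi\le2,\qquad|\psi'|\le C,\qquad|\psi''|\le Cr .
\]
For $z\ge\ell$, we have $\A\psi(z)=(\gamma-z)r^{-2}$. Now define
\[
a(s)=5\ell e^{2s/r},\qquad z=y+a(s),\qquad v(s,y)=r^5e^{-ra(s)}\psi(z).
\]
Because $S\ll r\log r$, we have $\ell\le a\le1$ on $[0,S]$ and $ra(S)\le r^\eps$. Using $ra'=2a$, we find that $\RR v\le0$ is equivalent to
\begin{equation}\label{super}
\A\psi(z)-a\psi(z)+\frac{2a}r\psi'(z)\le r^5q(y)e^{-rz}\psi(z)^2 .
\end{equation}
We check this in three regions.

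If $z\ge3$, then all three terms on the left are negative.

If $\ell\le z\le3$, then $a\psi\ge ca\ell$. The other two terms on the left add up to at most $3r^{-2}+Ca/r$, which is at most $Ca\ell/\log r$ because $a\ge\ell$. So the left side is again negative.

If $z\le\ell$, then the left side is at most $Cr(1+\ell-z)$. In this region $y\le r^2$, so by \eqref{q} the right side is at least
\[
2\Delta r^3e^{-rz}=2\Delta r^2e^{r(\ell-z)}\ge2\Delta r^2(1+\ell-z).
\]
This proves \eqref{super}.

We have $v_0\le2$, so $\nu_0(v_0)\to_p0$ by \eqref{init}. By Lemma \ref{comp}(i) and bounded convergence, with high probability $\nu_s(v_s)<1$ for all $s\le S$. Since $v\ge r^3e^{-ra(S)}\ge e^{-r^\eps}$ on $[0,S]\times\R$, the proposition follows. \qed

\section{Proof of Proposition \ref{lower}}\label{lowsec}

For the subsolution, we bend $\phi$ in a layer of width $1/r$ near the origin. The convexity gained there pays for the nonlinear term.

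\begin{Lemma}\label{profile}
There are a constant $c_0>0$ and a function $\psi=\psi_n$, smooth on $[0,\infty)$ and zero on $(-\infty,0]$, such that for all $z\ge0$,
\[
0\le\psi(z)\le C\min\{z,e^{-2z}\},\qquad|\psi(z)-\phi(z)|\le C/r,
\]
and
\begin{equation}\label{sub}
\A\psi(z)+\frac2r\psi(z)\ge c_0r^3e^{-rz/2}\psi(z)^2 .
\end{equation}
\end{Lemma}

\begin{proof}
For $z\ge0$, let $\chi(z)=z-(1-e^{-rz/4})/r$ and $\psi(z)=\phi(\chi(z))$. Then
\[
\tfrac34z\le\chi\le z,\qquad z-\chi\le\tfrac1r,\qquad 0\le1-(\chi')^2\le e^{-rz/4},\qquad\chi''=\tfrac r{16}e^{-rz/4}.
\]
The bounds on $\psi$ and $\psi-\phi$ follow. The Airy equation gives
\[
\A\psi=\chi''\phi'(\chi)+\big[(1-(\chi')^2)(\gamma-\chi)-(z-\chi)\big]\psi,
\]
so that
\begin{equation}\label{bend}
\A\psi+\frac1r\psi\ge\chi''\phi'(\chi)+(1-(\chi')^2)(\gamma-\chi)\psi .
\end{equation}
For $z\le1$, the right side of \eqref{bend} is at least $cre^{-rz/4}$, whereas
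\[
r^3e^{-rz/2}\psi^2\le Cr(rz)^2e^{-rz/2}\le Cre^{-rz/4}.
\]
For $z\ge1$, we have $|\phi'(\chi)|\le Cz\psi$. So the right side of \eqref{bend} is at least $-Crze^{-rz/4}\psi\ge-\psi/(2r)$, whereas $r^3e^{-rz/2}\psi^2\le\psi/(2r)$. In both cases \eqref{sub} holds for a small constant $c_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Fix $K\ge2$, and put $c_1=c_0\Delta/2$. The constants $c$ and $C$ below do not depend on $K$. We use a barrier that starts within $O(1/r)$ of the origin and ends above $3$. For $0\le s\le S$, let
\[
a(s)=\frac Kre^{3s/r}+3e^{s-S},\qquad\theta(s)=c_1r\exp\Big(K+3\int_0^sa(u)\,du\Big).
\]
Since $S\ll r\log r$, for large $n$ we have
\[
2/r\le a\le4,\qquad3a/r\le a'\le a,\qquad a''\ge0 .
\]
In particular $(a')^2/4\le a$. Integrating $3a\le ra'$ and using $ra(0)\ge K$ gives
\begin{equation}\label{theta}
\theta(s)e^{-ra(s)}\le c_1r .
\end{equation}
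With $\psi$ from Lemma \ref{profile}, define
\[
z=y-a(s),\qquad v(s,y)=\theta(s)e^{a'(s)z/2}\psi(z).
\]
The exponential factor cancels the term in $\psi'$ that comes from the motion of the barrier. Indeed, for $z\ge0$,
\[
\frac{\RR v}{\theta e^{a'z/2}}=\A\psi(z)+\Big(2a-\frac{(a')^2}4+\frac{a''z}2\Big)\psi(z)-q(y)\,\theta e^{-ra}\,e^{-(r-a'/2)z}\psi(z)^2 .
\]
The coefficient in large parentheses is at least $a\ge2/r$. By \eqref{q} and \eqref{theta}, the term subtracted at the end is at most $c_0r^3e^{-rz/2}\psi^2$. Hence $\RR v\ge0$ by \eqref{sub}. Also by \eqref{theta}, for $z\ge0$,
\[
\rho^2e^{-ry}v\le C\rho^2\,rz\,e^{-rz/2}\le C\rho^2\le1 .
\]
So Lemma \ref{comp}(ii) applies, and it remains to examine $v$ at times $S$ and $0$.

At time $S$, we have $a(S)\ge3$ and $\theta(S)\le c_1r\exp(Ke^{3S/r}+9)$. Since $e^{2z}\psi(z)\le C$ and $e^{3S/r}=r^{o(1)}$, it follows that
\[
v_S\le C\theta(S)\1_{[3,\infty)}\le\tfrac12e^{r^\eps}\1_{[3,\infty)} .
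\]
At time $0$, we have $a(0)\le(K+3)/r$ because $S\ge\log r$. As $\phi$ is Lipschitz, for every $y\in\R$,
\[
v_0(y)\ge c_1re^K\psi(y-a(0))\ge c_1e^K\big(r\phi(y)-C(K+4)\big).
\]
By \eqref{init}, $C(K+4)\nu_0(1)\to_p0$. Therefore, for every $\delta>0$, Lemma \ref{comp}(ii) yields
\begin{align*}
\limsup_{n\to\infty}\P\big(\nu_S([3,\infty))<e^{-r^\eps}\big)&\le2\limsup_{n\to\infty}\E\big[e^{-\nu_0(v_0)}\big]\\
&\le2\limsup_{n\to\infty}\P\big(r\nu_0(\phi)<\delta\big)+2\exp\big(-c_1e^K\delta/2\big).
\end{align*}
Let $K\to\infty$ and then $\delta\to0$. By \eqref{init}, the right side tends to zero.
\end{proof}

\section{Proof of Proposition \ref{lln}}\label{llnsec}

Call $i\in\NN(T)$ \emph{good} if $y_i(S)\in I$ and $y_i(s)>1$ for all $s\in[S,T]$. Let $B$ be the number of particles in $\NN(T)$ that are not good, and let
\[
V=\kappa\sum_{i\text{ good}}g(\hat X_i).
\]
Since $T-S=r-\sigma$, we can apply \eqref{count} with $\lambda=\sigma$ to the descendants of each particle alive at time $S$.

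Consider the corresponding process $\xi_u=y+2\sigma u+u^2+\sqrt2W_u$, started from $y\in I$. It has two properties. First,
\begin{equation}\label{avoid}
\P\Big(\inf_{u\ge0}\xi_u\le1\Big)\le\P\Big(\inf_{u\ge0}\,(2\sigma u+\sqrt2W_u)\le-1\Big)=e^{-2\sigma}.
\end{equation}
Second,
\begin{equation}\label{gauss}
\frac{r^2+\gamma-\xi_{r-\sigma}}{\sqrt{2r}}=\frac{\gamma+\sigma^2-y}{\sqrt{2r}}-\frac{W_{r-\sigma}}{\sqrt r}.
\end{equation}
The first term on the right of \eqref{gauss} tends to zero uniformly for $y\in I$, because $\sigma^4=r^{2/5}$. The second is a centered normal variable whose variance tends to one.

Summing \eqref{count} over the particles alive at time $S$, and using \eqref{avoid} and \eqref{gauss}, we obtain
\[
\E[\kappa B\,|\,\F_S]\le\nu_S(h_\sigma\1_{I^c})+e^{-2\sigma}M,\qquad
\E[V\,|\,\F_S]=(\mu(g)+o(1))\,\nu_S(h_\sigma\1_I),
\]
where the $o(1)$ is bounded by a deterministic sequence tending to zero. The families of different particles are conditionally independent given $\F_S$, and $0\le g\le1$. So Lemma \ref{second} and \eqref{count} give
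\[
\operatorname{Var}(V\,|\,\F_S)\le Cr^3e^{-r}M .
\]
By hypothesis, $M\ge e^{-r^{3/10}}$ with high probability and $\nu_S(h_\sigma\1_{I^c})/M\to_p0$. Hence
\[
\frac{\E[\kappa B\,|\,\F_S]}M\to_p0,\qquad\frac{\E[V\,|\,\F_S]}M\to_p\mu(g),\qquad\frac{\operatorname{Var}(V\,|\,\F_S)}{M^2}\to_p0 .
\]
As $M$ is $\F_S$-measurable, the conditional Markov and Chebyshev inequalities show that $\kappa B/M\to_p0$ and $V/M\to_p\mu(g)$. The sum $\kappa\sum_{i\in\NN(T)}g(\hat X_i)$ lies between $V$ and $V+\kappa B$, which completes the proof. \qed

\end{document}
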